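\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\proj}{proj}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\Fb}{\overline{\mathcal F}}

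\title{An elementary proof that the TF-cone conjecture fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Asai and Iyama conjectured that the canonical summands of the multiples
of an integral weight generate its TF equivalence class as an open cone.
Yan and Zhu disproved this, along with a variant due to Haerizadeh and
Yassemi, by finding a weight $w$ whose TF class is an open quadrant and
whose positive multiples are all generically indecomposable. We give a
short proof of their theorem by linear algebra. One explicit
presentation, built from a Jordan block and a projection of rank one,
takes the place of their bricks, $\Ext$ computations and minimal
resolutions. It shows that every nonzero lattice point of the closed
quadrant is generically indecomposable.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The TF-cone conjecture \cite[Conjecture~1.2]{AI} compares two structures
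on the Grothendieck group of projective modules. The first is the
canonical decomposition of Derksen and Fei \cite{DF}, which records how a
general map between two projective modules splits. It is modelled on the
work of Kac and Schofield on general representations of quivers
\cite{Kac,Schofield}. The second comes from King's stability conditions
\cite{King}. Each real weight determines two torsion pairs \cite{BKT},
and Asai \cite{Asai} calls two weights TF equivalent if they determine
the same ones.

Throughout, $k$ is an algebraically closed field and $\Lambda$ is a basic
$k$-algebra of finite dimension. The canonical summands of
$g\in K_0(\proj\Lambda)$ form a set $\ind(g)$. We denote by
$\Cone^\circ(S)$ the relative interior of the convex cone generated by a
set $S$, and by $[g]_\TF^\circ$ the relative interior of the TF class
$[g]_\TF$. Put
\[
 \ind(\N g)=\bigcup_{m\geq1}\ind(mg),\qquad
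 \mathcal C^\circ(g)=\bigcup_{m\geq1}\Cone^\circ\bigl(\ind(mg)\bigr).
\]
The cone $\Cone^\circ(\ind(g))$ always lies in $[g]_\TF$, and it fills
that class when $\Lambda$ is hereditary or $E$-tame
\cite[Theorems~1.1 and~1.3]{AI}. In general, the summands of a multiple
of $g$ can generate a larger cone \cite[Example~5.9]{AI}. The next two
statements, proposed for all $\Lambda$ and $g$, take this into account.

\begin{conjecture}[Asai and Iyama {\cite[Conjecture~1.2]{AI}}]
$[g]_\TF=\Cone^\circ\bigl(\ind(\N g)\bigr)$.
\end{conjecture}

\begin{conjecture}[Haerizadeh and Yassemi {\cite[Conjecture~1.1]{HY}}]
$[g]_\TF^\circ=\mathcal C^\circ(g)$.
\end{conjecture}

Yan and Zhu \cite{YZ} refuted both with the following example. Let $B$ be
the path algebra of the quiver with three arrows
$\alpha_1,\alpha_2,\alpha_3\colon1\to2$, and let
$A=B\otimes_k k(s\to t)$. The quiver of $A$ is
\[
 \begin{tikzcd}[column sep=large]
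  (1,s) \arrow[r,shift left=1.5] \arrow[r] \arrow[r,shift right=1.5]
        \arrow[d]
  & (2,s) \arrow[d] \\
  (1,t) \arrow[r,shift left=1.5] \arrow[r] \arrow[r,shift right=1.5]
  & (2,t)
 \end{tikzcd}
\]
and for each $j$ the square formed with the two copies of $\alpha_j$
commutes. With $P_{i,\epsilon}$ the indecomposable projective module at
$(i,\epsilon)$, the relevant weights are
\[
 p=[P_{1,s}]-2[P_{2,s}],\qquad
 q=[P_{1,t}]-2[P_{2,t}],\qquad
 w=p+q.
\]
Our purpose is a simpler proof of their theorem.

\begin{maintheorem}[Yan and Zhu \cite{YZ}]\label{thm:main}
Over the algebra $A$ one has
\[
 [w]_\TF=[w]_\TF^\circ=\R_{>0}p+\R_{>0}q,
 \qquad
 \ind(mw)=\{mw\}\quad\text{for all integers }m\geq1.
\]
Hence
\[
 \Cone^\circ\bigl(\ind(\N w)\bigr)=\mathcal C^\circ(w)=\R_{>0}w
 \ \subsetneq\ [w]_\TF^\circ.
\]
\end{maintheorem}

Most of the proof in \cite{YZ}, the only earlier one we know, concerns
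$\ind(mw)$. It starts from a brick $M_m$ and finds its minimal projective
resolution by computing the $\Ext$ groups to the four simple modules,
using the Euler form of $B$, derived adjunctions and a long exact
sequence. It then applies a semicontinuity result of Crawley-Boevey and
Schr\"oer \cite{CBS} to the family of cokernels of injective
presentations. We work with presentations from the start, and consider
the map
\[
 (u,v)\longmapsto(u,\,v,\,xu+yv)
\]
for two triangular matrices $x,y$. Its weight is prescribed, so no
resolution has to be found. Its endomorphisms commute with $x$ and $y$,
so a suitable choice makes them scalar. The passage to a general
presentation is then the nonvanishing of a minor. The argument uses no
homological algebra and no external result beyond the definition of
canonical decomposition. It applies unchanged to $ap+bq$ for all integers
$a,b\geq0$, not both zero.

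Several of the ideas are borrowed. Encoding two matrices in a Kronecker
module by means of identity maps is the standard way to prove wildness;
see \cite[Section~10]{Krause}. The bricks $M_m$ are of this kind, as is
the cokernel of our presentation. The deduction of generic
indecomposability from one object with scalar endomorphisms goes back to
Kac \cite{Kac}. Our computation of the TF class is a shortened form of
\cite[Section~2]{YZ}, from which we take the use of kernels and cokernels
and the test module $T$.

The paper is arranged as follows. Section~\ref{sec:tf} determines
$[w]_\TF$. Section~\ref{sec:presentation} gives the explicit
presentation. Section~\ref{sec:generic} deduces generic indecomposability
and concludes the proof of Theorem~\ref{thm:main}. First we fix notation.

\subsection{Weights and TF equivalence}

Modules are left modules of finite dimension, viewed as quiver
representations. A weight is an element $\theta$ of
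$K_0(\proj\Lambda)\otimes\R$. It is evaluated on modules by the linear
extension of $[P](M)=\dim\Hom_\Lambda(P,M)$, so the projective module at
a vertex measures the dimension at that vertex. Set
\begin{align*}
 \Tb_\theta&=\{M:\theta(N)\geq0\text{ for all quotients $N$ of $M$}\},\\
 \Fb_\theta&=\{M:\theta(N)\leq0\text{ for all submodules $N$ of $M$}\}.
\end{align*}
The class $[\theta]_\TF$ consists of the weights $\eta$ with
$\Tb_\eta=\Tb_\theta$ and $\Fb_\eta=\Fb_\theta$.

\subsection{Presentations and canonical decomposition}

Write an integral weight as $g=[P^+]-[P^-]$, with $P^+$ and $P^-$
projective and without a common nonzero summand. A presentation of weight
$g$ is a point $d$ of the affine space
$\mathcal H(g)=\Hom_\Lambda(P^-,P^+)$, regarded as a two-term complex.
Its endomorphism algebra is
\[
 \End(d)=\{(\varphi,\psi)\in\End_\Lambda(P^-)\times\End_\Lambda(P^+):
 \psi d=d\varphi\}.
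\]
By definition, $\ind(g)$ is the set of weights of the indecomposable
summands of a general $d\in\mathcal H(g)$ \cite[Definition~4.3]{DF}. In
particular, $\ind(g)=\{g\}$ if all presentations in some nonempty Zariski
open subset of $\mathcal H(g)$ are indecomposable.

\subsection{Modules over the tensor product}

The two rows of a representation of $A$ are $B$-modules, and the
relations make the vertical arrows a homomorphism between them. We
therefore write $A$-modules as $(X\xrightarrow{f}Y)$, with $X$ the row
$s$ and $Y$ the row $t$. For a $B$-module $X$, let
$h(X)=\dim X_1-2\dim X_2$. This function is additive on short exact
sequences, and
\[
 p(X\to Y)=h(X),\qquad q(X\to Y)=h(Y).
\]

\section{The TF equivalence class}\label{sec:tf}

We first show that all weights in the open quadrant are TF equivalent.

\begin{lemma}\label{lem:tf}
If $\theta=ap+bq$ with real $a,b>0$, then
$\Fb_\theta=\Fb_p\cap\Fb_q$ and $\Tb_\theta=\Tb_p\cap\Tb_q$.
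\end{lemma}

\begin{proof}
Both inclusions $\supseteq$ are immediate from the definitions.

Let $N=(X\xrightarrow{f}Y)$ be a submodule of some $M\in\Fb_\theta$. Then
$(\Ker f\to0)$, $(0\to\im f)$ and $(0\to Y)$ are submodules of $N$, hence
of $M$. As $a,b>0$, it follows that $h\leq0$ on $\Ker f$, $\im f$ and
$Y$. Therefore
\[
 p(N)=h(\Ker f)+h(\im f)\leq0,\qquad q(N)=h(Y)\leq0.
\]
Now let $N=(X\xrightarrow{f}Y)$ be a quotient of some $M\in\Tb_\theta$.
Then $(X\to0)$, $(\im f\to0)$ and $(0\to\Coker f)$ are quotients of $N$,
hence of $M$. So $h\geq0$ on $X$, $\im f$ and $\Coker f$, and
\[
 p(N)=h(X)\geq0,\qquad q(N)=h(\im f)+h(\Coker f)\geq0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tf}
$[w]_\TF=\R_{>0}p+\R_{>0}q$.
\end{corollary}

\begin{proof}
The inclusion $\supseteq$ follows from Lemma~\ref{lem:tf}. For the other
one, let $\eta=\sum c_{i,\epsilon}[P_{i,\epsilon}]$ be TF equivalent to
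$w$. Let $T$ be the $B$-module with $T_1=k^2$ and $T_2=k$ whose arrows
are the two coordinate projections and zero. We have $h(T)=0$. A
submodule $L\subseteq T$ with $L_2=0$ is zero, so $h(L)\leq0$ and
$h(T/L)\geq0$ for every submodule $L$. Thus $(T\to0)$ and $(0\to T)$ lie
in $\Tb_w\cap\Fb_w=\Tb_\eta\cap\Fb_\eta$, and $\eta$ vanishes on both.
This says that $c_{2,\epsilon}=-2c_{1,\epsilon}$ for $\epsilon=s,t$, that
is, $\eta=c_{1,s}p+c_{1,t}q$. Finally, the simple module at
$(1,\epsilon)$ is not in $\Fb_w=\Fb_\eta$, so $c_{1,\epsilon}>0$.
\end{proof}

\section{A presentation with scalar endomorphisms}\label{sec:presentation}

Fix integers $a,b\geq0$ with $n=a+b\geq1$, and let $g=ap+bq$. Let $V=k^n$
have basis $e_1,\ldots,e_n$, and let $U$ be the span of $e_1,\ldots,e_a$.
The modules $P^-=P_{2,s}^{2a}\oplus P_{2,t}^{2b}$ and
$P^+=P_{1,s}^a\oplus P_{1,t}^b$ are the representations
\[
 P^-:\quad
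 \begin{tikzcd}
  0 \arrow[r,shift left=1.5] \arrow[r] \arrow[r,shift right=1.5] \arrow[d]
  & U^2 \arrow[d,hook] \\
  0 \arrow[r,shift left=1.5] \arrow[r] \arrow[r,shift right=1.5] & V^2
 \end{tikzcd}
 \qquad\qquad
 P^+:\quad
 \begin{tikzcd}
  U \arrow[r,shift left=1.5] \arrow[r] \arrow[r,shift right=1.5]
    \arrow[d,hook]
  & U^3 \arrow[d,hook] \\
  V \arrow[r,shift left=1.5] \arrow[r] \arrow[r,shift right=1.5] & V^3
 \end{tikzcd}
\]
where $\alpha_j$ acts on $P^+$ as the inclusion of the $j$th summand.
Indeed, $e_i$ contributes $P_{2,s}^2$ and $P_{1,s}$ to these diagrams if
$i\leq a$, and $P_{2,t}^2$ and $P_{1,t}$ if $i>a$. A presentation
$P^-\to P^+$ is thus the same as a linear map $V^2\to V^3$ that sends
$U^2$ into $U^3$.

Let $x\in\End_k(V)$ be the Jordan block given by $xe_1=0$ and
$xe_i=e_{i-1}$ for $i>1$. Let $y$ be the coordinate projection onto
$ke_n$. Both are upper triangular, so they preserve $U$, and
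\[
 d_0\colon V^2\longrightarrow V^3,\qquad d_0(u,v)=(u,\,v,\,xu+yv),
\]
is a point of $\mathcal H(g)$.

\begin{proposition}\label{prop:scalar}
$\End(d_0)=k$.
\end{proposition}

\begin{proof}
Let $(\varphi,\psi)\in\End(d_0)$, and let $F\colon V\to V$ be the
component of $\psi$ at $(1,t)$. Since $\psi$ commutes with the three
inclusions $V\to V^3$, it acts on $V^3$ as $F\oplus F\oplus F$. At the
vertex $(2,t)$, the equation $\psi d_0=d_0\varphi$ therefore reads
\[
 \bigl(Fu,\,Fv,\,F(xu+yv)\bigr)=d_0\bigl(\varphi(u,v)\bigr)
 \qquad(u,v\in V).
\]
The first two coordinates give $\varphi(u,v)=(Fu,Fv)$, and the third then
gives $Fx=xF$ and $Fy=yF$. Now $Fe_n=Fye_n=yFe_n$ is a multiple $ce_n$ of
$e_n$, and $Fe_i=Fx^{n-i}e_n=x^{n-i}Fe_n=ce_i$ for every $i$. So
$\varphi$ and $\psi$ are multiplication by $c$ on the bottom rows. The
same holds on the top rows, since the vertical maps are injective.
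\end{proof}

\section{Generic indecomposability}\label{sec:generic}

It remains to pass from $d_0$ to a general presentation.

\begin{proposition}\label{prop:generic}
Let $g=ap+bq$ with integers $a,b\geq0$, not both zero. Then a general
$d\in\mathcal H(g)$ satisfies $\End(d)=k$, and $\ind(g)=\{g\}$.
\end{proposition}

\begin{proof}
The space $\End(d)$ is the kernel of the linear map
\[
 \End_A(P^-)\times\End_A(P^+)\longrightarrow\mathcal H(g),\qquad
 (\varphi,\psi)\longmapsto\psi d-d\varphi,
\]
whose matrix depends linearly on $d$. Let $r$ be the dimension of the
source. The kernel contains the identity, so it equals $k$ exactly when
some minor of size $r-1$ is nonzero. This is an open condition on $d$,
and $d_0$ satisfies it by Proposition~\ref{prop:scalar}. A presentation
with $\End(d)=k$ has no idempotent endomorphisms other than $0$ and $1$,
so it is indecomposable. (This holds in the homotopy category as well,
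because $\Hom_A(P^+,P^-)=0$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:tf}, the class $[w]_\TF$ is the quadrant
$\R_{>0}p+\R_{>0}q$. As $p$ and $q$ are linearly independent, it is open
in its two-dimensional span, and so equals $[w]_\TF^\circ$.
Proposition~\ref{prop:generic} with $a=b=m$ gives $\ind(mw)=\{mw\}$.
Hence $\Cone^\circ(\ind(\N w))$ and $\mathcal C^\circ(w)$ both equal the
ray $\R_{>0}w$, which is a proper subset of the quadrant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asai}
S.~Asai, \emph{The wall-chamber structures of the real Grothendieck
groups}, Adv. Math. \textbf{381} (2021), 107615.

\bibitem{AI}
S.~Asai and O.~Iyama, \emph{Semistable torsion classes and canonical
decompositions in Grothendieck groups}, Proc. Lond. Math. Soc. (3)
\textbf{129} (2024); arXiv:2112.14908.

\bibitem{BKT}
P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen
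polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014),
113--205.

\bibitem{CBS}
W.~Crawley-Boevey and J.~Schr\"oer, \emph{Irreducible components of
varieties of modules}, J. Reine Angew. Math. \textbf{553} (2002),
201--220.

\bibitem{DF}
H.~Derksen and J.~Fei, \emph{General presentations of algebras},
Adv. Math. \textbf{278} (2015), 210--237.

\bibitem{HY}
M.~Haerizadeh and S.~Yassemi, \emph{The cones of $g$-vectors},
arXiv:2501.15822.

\bibitem{Kac}
V.~G. Kac, \emph{Infinite root systems, representations of graphs and
invariant theory, II}, J. Algebra \textbf{78} (1982), 141--162.

\bibitem{King}
A.~D. King, \emph{Moduli of representations of finite-dimensional
algebras}, Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem{Krause}
H.~Krause, \emph{Representations of quivers via reflection functors},
arXiv:0804.1428.

\bibitem{Schofield}
A.~Schofield, \emph{General representations of quivers},
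Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

\bibitem{YZ}
J.~Yan and S.~Zhu, \emph{A counterexample to the TF-cone conjecture},
arXiv:2610.14814.

\end{thebibliography}

\end{document}
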